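\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem*{cor-nonum}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Periodicity of the Money-Coutts Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the six circles theorem of Evelyn, Money-Coutts and Tyrrell, a chain of tangent circles inscribed in the consecutive angles of a triangle closes after six steps. S.~Tabachnikov extended this theorem to a special class of convex $n$-gons.

We find all convex polygons that have infinitely many closed chains. They are described by non-crossing partitions of the set of sides, and Tabachnikov's polygons correspond to the partition with one block. Each step of a chain is a translation on a conic, and the proof studies the branch points of the curve obtained by coupling these conics. When the sum of any two adjacent angles is at least $\pi$, we also compute the algebraic entropy of the return map.
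\end{abstract}

\section*{Introduction}

Inscribe a circle in an angle of a triangle, then inscribe in the next angle a circle tangent to the first one, and continue in cyclic order. The seventh circle coincides with the first. This is the six circles theorem~\cite{EMT}. Its version for curvilinear triangles was proved with elliptic functions in~\cite{TP}.

The construction makes sense for any convex polygon $P=A_1\dots A_n$. Let $2\alpha_i$ be the angle at $A_i$ and $a_i=|A_iA_{i+1}|$. We attach two numbers to the $i$-th side:
\[
\kappa_i=\frac{\tan\alpha_i\tan\alpha_{i+1}-1}{a_i},\qquad
b_i=\int_0^{\sqrt{a_i}}\frac{du}{\sqrt{1+\kappa_iu^2}}.
\]
Put $N=n$ for even $n$ and $N=2n$ for odd $n$. In this notation, the extension of the six circles theorem to polygons reads as follows.

\begin{theorem}[\cite{T}]\label{tab}
Let $n\ge5$ and $\kappa_1=\dots=\kappa_n>0$. If $n$ is even, assume also that $\sum(-1)^ib_i=0$. Then the chains of circles in $P$ close after $N$ steps.
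\end{theorem}

Parallelograms were studied in~\cite{Tr}, and chains that touch the extensions of the sides of a triangle in~\cite{IT}. As far as we know, the converse problem, to describe \emph{all} polygons with the closing property, has remained open. Theorem~\ref{thC} below solves it for convex polygons, with no restriction on the angles or on the period. We consider straight sides only, and chains that touch the sides themselves (Definition~\ref{chain}).

Let $g_\kappa^t$ be the local flow of the vector field $\sqrt{1+\kappa z^2}\,\partial_z$ on the interval $\{1+\kappa z^2>0\}$. A \emph{letter} is a pair $(\kappa,t)\in\R^2$. It is \emph{hyperbolic}, \emph{parabolic} or \emph{elliptic} according as $\kappa>0$, $\kappa=0$ or $\kappa<0$, and we use the same terms for the sides of $P$. For a word $x$, we denote by $g_x$ the composition of the corresponding flows, applied from left to right.

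A word can be shortened by replacing $(\kappa,t)(\kappa,t')$ with $(\kappa,t+t')$ and by erasing $(\kappa,0)$. It is \emph{reduced} if neither move applies. Words modulo these moves form the free product $G$ of copies of $\R$ indexed by $\kappa$. The \emph{word of the polygon} is
\[
w=(\kappa_1,b_1)(\kappa_2,-b_2)(\kappa_3,b_3)\cdots(\kappa_N,-b_N).
\]
Up to the change of variable $u\mapsto-u$, the map $g_w$ is the return map $\Phi$ that sends the first circle of a chain to the $(N+1)$-st.

We prove three theorems.

\begin{thma}\label{thA}
The flows $g_\kappa^t$ with $\kappa\ge0$ generate their free product in the group of analytic diffeomorphisms of $\R$. If $x$ is a reduced word with $d$ hyperbolic letters and no elliptic ones, then $g_x$ is an algebraic function of degree exactly $2^d$.
\end{thma}

\begin{remark}
Freeness theorems for other groups of algebraic functions were obtained in~\cite{W,C}. The idea of comparing the branch sets of coupled biquadratic correspondences appears in Izmestiev's classification of flexible Kokotsakis polyhedra~\cite{I}. No results of these papers are needed below.
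\end{remark}

Following~\cite{BV}, we call $\lim \frac1m\log\deg\Phi^m$ the algebraic entropy of $\Phi$.

\begin{thma}\label{thB}
Suppose that $P$ has no elliptic sides, and let $w_0$ be a cyclically reduced word conjugate to $w$.
\begin{itemize}
\item If $w_0$ is empty, then $\Phi$ is the identity.
\item If $w_0$ is one letter, then $\Phi$ is conjugate to a non-zero translation, the degrees of its iterates are bounded, and there are no closed chains.
\item Otherwise the algebraic entropy of $\Phi$ is $\ell\log2$, where $\ell\ge1$ is the number of hyperbolic letters in $w_0$.
\end{itemize}
\end{thma}

For example, if $0<\kappa_i\ne\kappa_{i+1}$ for all $i$, the entropy is $N\log 2$.

A partition of the set of sides is \emph{non-crossing} if there are no four sides, in cyclic order, of which the first and third lie in one block and the second and fourth lie in another. We call a non-crossing partition \emph{balanced} if
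\begin{itemize}
\item $\kappa_i$ is constant on each block;
\item at most one block has an odd number of sides;
\item every block with an even number of sides $i_1,\dots,i_p$, listed in cyclic order, satisfies $b_{i_1}-b_{i_2}+\dots-b_{i_p}=0$.
\end{itemize}
We call $P$ \emph{admissible} if it has at least one chain of $N+1$ circles. This is an open condition, it holds for regular polygons, and it is necessary for the existence of a closed chain. Our main result is the following.

\begin{thma}\label{thC}
For an admissible convex polygon the following are equivalent:
\begin{enumerate}
\item there are infinitely many closed chains, of arbitrary periods;
\item every chain of $N+1$ circles closes after $N$ steps;
\item $w=1$ in $G$;
\item the sides have a balanced partition.
\end{enumerate}
\end{thma}

Call the sides $i$ and $j$ \emph{twins} if $a_i=a_j$ and $\tan\alpha_i\tan\alpha_{i+1}=\tan\alpha_j\tan\alpha_{j+1}$.

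\begin{cor-nonum}
A convex quadrilateral has infinitely many closed chains if and only if it is a kite. An admissible convex pentagon has infinitely many closed chains if and only if, after a cyclic renumbering, one of the following holds:
\begin{enumerate}
\item $\kappa_1=\dots=\kappa_5$;
\item the sides $1,2$ are twins, and $\kappa_3=\kappa_4=\kappa_5$;
\item $\kappa_1=\dots=\kappa_4$ and $b_1+b_3=b_2+b_4$;
\item the sides $1,2$ are twins, and so are the sides $3,4$;
\item the pentagon has an axis of symmetry.
\end{enumerate}
\end{cor-nonum}

\begin{remark}\label{example}
The hypothesis of Theorem~\ref{tab} is not necessary even for polygons without symmetry. The pentagon with vertices $(60,0)$, $(60,40)$, $(36,72)$, $(0,45)$, $(0,0)$ has sides $40,40,45,45,60$ and right angles at $A_1,A_3,A_5$. It falls under case 4, has no axis of symmetry, and satisfies $\kappa_1>\kappa_5=0$. Its chains are written out at the end of Section~\ref{closed}.
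\end{remark}

\section{Definition of the Money-Coutts map}

In this section we introduce a coordinate on the set of circles and linearize one step of a chain. The coordinate and the linearizing substitution are the ones used in~\cite{T}. The indices of $A_i,\alpha_i,a_i,\kappa_i,b_i$ are taken modulo $n$.

\begin{definition}\label{chain}
A \emph{chain} is a finite or infinite sequence of circles $S_1,S_2,\dots$, where $S_i$ is inscribed in the angle $A_i$ and is externally tangent to $S_{i+1}$. We require that $S_i$ and $S_{i+1}$ both touch the segment $A_iA_{i+1}$, with the point of contact of $S_i$ nearer to $A_i$. The circles may cross the other sides. An infinite chain is \emph{closed} if $S_{i+mn}=S_i$ for some $m\ge1$ and all $i$.
\end{definition}

Let $u_i^2$, with $u_i>0$, be the length of the tangent from $A_i$ to $S_i$. The radius of $S_i$ is $u_i^2\tan\alpha_i$. Two externally tangent circles of radii $\rho,\rho'$ touch a common tangent line at points $2\sqrt{\rho\rho'}$ apart. Hence chains are the positive solutions of
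\begin{equation}\label{step}
u_i^2+2c_iu_iu_{i+1}+u_{i+1}^2=a_i,\qquad c_i=\sqrt{\tan\alpha_i\tan\alpha_{i+1}}.
\end{equation}
This equation defines a decreasing analytic involution $\phi_i:u_i\mapsto u_{i+1}$ of the interval $(0,\sqrt{a_i})$. The \emph{Money-Coutts map} is $\Phi=\phi_N\circ\dots\circ\phi_1$. Since $N$ is even, $\Phi$ is increasing. Its domain $J$ is an open interval, which is non-empty exactly when $P$ is admissible.

\begin{lemma}\label{fixed}
Closed chains correspond to fixed points of $\Phi$. If there are infinitely many of them, then $\Phi$ is the identity on $J$.
\end{lemma}
\begin{proof}
A closed chain gives a periodic orbit of $\Phi$, and a periodic point of an increasing map is fixed. The function $\Phi$ is analytic and algebraic, so $Q(u,\Phi(u))=0$ on $J$ for an irreducible polynomial $Q(u,v)$. If $Q(u,u)$ has infinitely many zeros, then $Q$ is a constant multiple of $v-u$.
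\end{proof}

For a letter $(\kappa,t)$, put $s=\sinh(\sqrt\kappa\,t)/\sqrt\kappa$ and $C=\cosh(\sqrt\kappa\,t)$, with $s=t$ and $C=1$ when $\kappa=0$. These numbers are real, and $C^2-\kappa s^2=1$. The substitution $z=\sinh(\sqrt\kappa\,\varphi)/\sqrt\kappa$ turns $g_\kappa^t$ into the translation $\varphi\mapsto\varphi+t$. The addition formula gives
\begin{equation}\label{flow}
g_\kappa^t(z)=Cz+s\sqrt{1+\kappa z^2}.
\end{equation}
For $\kappa\ge0$ the flow is defined on all of $\R$ for all $t$.

The letter $(\kappa_i,b_i)$ has $s=\sqrt{a_i}$ and $C=c_i$. Solving~\eqref{step}, we find $\phi_i(u)=g_{\kappa_i}^{b_i}(-u)$. In the variables $z_i=(-1)^iu_i$ a chain therefore satisfies
\begin{equation}\label{signed}
z_{i+1}=g_{\kappa_i}^{(-1)^{i+1}b_i}(z_i),
\end{equation}
and $\Phi(u)=-g_w(-u)$. In particular, if $P$ has no elliptic sides, $\Phi$ extends to a diffeomorphism of $\R$. Theorem~\ref{thB} refers to this extension.

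\begin{remark}\label{reduce}
If $x'$ is obtained from $x$ by shortening, then $g_{x'}$ is defined and equals $g_x$ wherever $g_x$ is defined. Write $\bar x$ for the word $x$ with all times negated. If $v$ consists of the first $n$ letters of $w$, then $w=v$ for even $n$ and $w=v\bar v$ for odd $n$. A cyclic renumbering of the vertices replaces $w$ by a conjugate of $w$ or of $\bar w$, so it preserves the condition $w=1$.
\end{remark}

\section{The geometry of the chain curve}

We now complexify the chains. In this section all letters have $t\ne0$, and all elliptic letters satisfy $0<C<1$.

\begin{definition}
The \emph{chain curve} $\Gamma(x)\subset\C^{k+1}$ of a word $x=(\kappa_1,t_1)\cdots(\kappa_k,t_k)$ is given by the $k$ equations
\[
z_{l-1}^2-2C_lz_{l-1}z_l+z_l^2=s_l^2\quad(\kappa_l\ne0),\qquad z_l=z_{l-1}+t_l\quad(\kappa_l=0).
\]
The word $x$ is \emph{irreducible} if the quotient of $\C[z_0,\dots,z_k]$ by these equations is an integral domain.
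\end{definition}

This ring is a free $\C[z_0]$-module of rank $2^d$, where $d$ is the number of non-parabolic letters. By~\eqref{flow}, the real trajectories of $g_x$ lie on $\Gamma(x)$.

The equation of a non-parabolic letter is symmetric. If one of its variables equals $\zeta$, the other is one of the two \emph{roots at $\zeta$},
\[
C\zeta\pm s\sqrt{1+\kappa\zeta^2},
\]
whose sum is $2C\zeta$. The roots coincide exactly at the two \emph{branch points} $\pm\sqrt{-1/\kappa}$. These are real for an elliptic letter and purely imaginary for a hyperbolic one.

\begin{definition}
A number $\zeta\in\C$ is \emph{free} for $x$ if $\Gamma(x)$ has a point with $z_k=\zeta$ and $1+\kappa_lz_l^2\ne0$ for all $l=1,\dots,k$. We denote by $B(x)$ the set of numbers that are not free.
\end{definition}

The set $B$ is computed recursively. It is empty for the empty word. Appending a parabolic letter $(0,t)$ translates it by $t$. For a non-parabolic letter $y$,
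\begin{equation}\label{rec}
B(xy)=\{\text{branch points of }y\}\cup\{\zeta:\ \text{both roots of $y$ at $\zeta$ lie in }B(x)\}.
\end{equation}

\begin{lemma}\label{criterion}
Let $x$ be irreducible. If the letter $y$ is parabolic, or if some branch point of $y$ lies outside $B(x)$, then $xy$ is irreducible.
\end{lemma}
\begin{proof}
A parabolic letter does not change the ring. Otherwise let $y=(\kappa,t)$, and let $\zeta\notin B(x)$ be a branch point of $y$. Take a point of $\Gamma(x)$ as in the definition of a free number.

The Jacobian matrix of the equations with respect to $z_0,\dots,z_{k-1}$ is triangular. Its diagonal entries are $\pm1$ or $2(z_{l-1}-C_lz_l)$, and
\[
(z_{l-1}-C_lz_l)^2=s_l^2(1+\kappa_lz_l^2)\ne0.
\]
So the point is smooth, and $z_k-\zeta$ is a local parameter. The function $1+\kappa z_k^2$ has a simple zero there, hence it is not a square in the function field of $\Gamma(x)$. The monic quadratic equation of $y$ is therefore irreducible over that field.
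\end{proof}

The real structure prevents the set $B$ from growing along hyperbolic letters.

\begin{lemma}\label{real}
Let $y=(\kappa,t)$ be hyperbolic.
\begin{enumerate}
\item If $B(x)\setminus\R$ is empty or is one conjugate pair, then $B(xy)\setminus\R$ consists of the two branch points of $y$.
\item If $B(x)$ has $p$ real points, then $B(xy)$ has at most $\max(p-1,0)$ real points.
\end{enumerate}
\end{lemma}
\begin{proof}
At a real $\zeta$ the roots are the distinct real numbers $g_\kappa^{\pm t}(\zeta)$. By the symmetry of the equation, both roots at a non-real $\zeta$ are then non-real.

Suppose that $\zeta\in B(xy)$ is non-real and is not a branch point. Its two roots are distinct and lie in $B(x)\setminus\R$, so they are conjugate. Their sum $2C\zeta$ is then real, a contradiction. This proves the first claim.

If $\zeta\in B(xy)$ is real, then $g_\kappa^{-|t|}(\zeta)<g_\kappa^{|t|}(\zeta)$ both lie in $B(x)$. Thus $g_\kappa^{|t|}$ maps $B(xy)\cap\R$ injectively into $B(x)\cap\R$ and misses its smallest element.
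\end{proof}

\begin{prop}\label{irred}
Every reduced word without elliptic letters is irreducible.
\end{prop}
\begin{proof}
We append the letters one at a time. Let $x$ be the part already built. If it has no hyperbolic letters, $B(x)$ is empty. Otherwise Lemma~\ref{real} gives, by induction,
\[
B(x)=\{m\pm i/\sqrt{\kappa'}\}.
\]
Here $\kappa'$ belongs to the last hyperbolic letter of $x$, and $m$ is the time of the parabolic letter that follows it, with $m=0$ if there is none.

Let the next letter be $(\kappa,t)$ with $\kappa>0$. Since the word is reduced, $m\ne0$ or $\kappa\ne\kappa'$. So $i/\sqrt\kappa\notin B(x)$, and Lemma~\ref{criterion} applies.
\end{proof}

An elliptic letter in an irreducible word can be detected at infinity.

\begin{lemma}\label{infinity}
Let $x$ be an irreducible word containing an elliptic letter, and let $y$ be a word without elliptic letters. Then $g_x$ and $g_y$ do not agree on any interval.
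\end{lemma}
\begin{proof}
Project $\Gamma(x)$ and $\Gamma(y)$ to the plane by their first and last coordinates. These projections are finite maps, so their images are closed curves. If $g_x=g_y$ on an interval, the images have infinitely many common points. The first image is irreducible, so it is contained in the second. All points of $\Gamma(y)$ over a real $z_0$ are real. Hence $z_k$ is real at every point of $\Gamma(x)$ with real $z_0$.

As $\zeta\to\infty$, the roots of a non-parabolic letter at $\zeta$ are asymptotic to $\lambda^{\pm1}\zeta$, where $\lambda+\lambda^{-1}=2C$. For an elliptic letter $\lambda=e^{i\beta}$ with $0<\beta<\pi/2$. Let $z_0\to+\infty$ along two branches of $\Gamma(x)$ on which the choices of $\lambda^{\pm1}$ differ at one elliptic letter only. The two limits of $z_k/z_0$ are non-zero, and their ratio is $e^{\pm2i\beta}\notin\R$. So one of the limits is not real, a contradiction.
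\end{proof}

\section{Freeness and degree growth}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $x$ be a non-empty reduced word of length $k$ without elliptic letters. If it has no hyperbolic letters, $g_x$ is a non-zero translation.

Otherwise suppose that $g_x$ is the identity on an interval. By Proposition~\ref{irred}, $z_k=z_0$ on all of $\Gamma(x)$. Start at a real $z_0$, and make the two possible choices of a root at the last hyperbolic letter. This gives two points of $\Gamma(x)$ with the same $z_0$ and different $z_k$, a contradiction. Thus the flows generate their free product.

Now change the signs of the times of the $d$ hyperbolic letters of $x$ in all possible ways. We obtain $2^d$ distinct reduced words $x^\varepsilon$. By freeness, the analytic functions $g_{x^\varepsilon}$ are distinct. The trajectories of all these words lie on the irreducible curve $\Gamma(x)$, so every $g_{x^\varepsilon}$ is a root of the minimal polynomial of $g_x$ over $\C(z_0)$. Hence $\deg g_x\ge2^d$. The opposite inequality holds because the function field of $\Gamma(x)$ has degree $2^d$ over $\C(z_0)$.
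\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Write $w=qw_0q^{-1}$, where $q$ has no elliptic letters. The first case is immediate. In the second case $\Phi$ is conjugate to some $g_\kappa^t$ with $\kappa\ge0$ and $t\ne0$. This is a translation in the coordinate $\varphi$ and has no fixed points. The words $w^m$ have bounded reduced length, so the degrees are bounded.

In the third case $w_0^m$ is reduced. Of two adjacent letters at least one is hyperbolic, so $\ell\ge1$. The reduced form of $w^m$ has $m\ell+O(1)$ hyperbolic letters, and Theorem~\ref{thA} gives the entropy.
\end{proof}

\section{The periodic case: closed chains}\label{closed}

In this section we prove Theorem~\ref{thC}. Conditions 1 and 2 are equivalent by Lemma~\ref{fixed}, and 3 implies 2 by Remark~\ref{reduce}. It remains to show that 2 implies 3, and that 3 is equivalent to 4.

\subsection{The word of a polygon with closed chains}

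Convexity leaves little room for elliptic sides.

\begin{lemma}\label{convex}
Let $n\ge4$, and let the $i$-th side be elliptic.
\begin{enumerate}
\item The elliptic sides of $P$ are one side or two adjacent sides. If $n\ge5$, the same is true of the non-hyperbolic sides.
\item Every side of $P$ is shorter than $-1/\kappa_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exterior angles $\epsilon_j=\pi-2\alpha_j$ are positive and add up to $2\pi$, and $\kappa_j$ has the sign of $\pi-\epsilon_j-\epsilon_{j+1}$. So a side that has no common vertex with an elliptic side is hyperbolic. The sides $i-1$ and $i+1$ have no common vertex, so they are not both elliptic. For $n\ge5$ their four exterior angles add up to less than $2\pi$, so one of the two sides is hyperbolic.

The lines of the sides $i-1,i,i+1$ bound a triangle containing $P$. If its semiperimeter is $p$, the half-angle formulas give $\tan\alpha_i\tan\alpha_{i+1}=(p-a_i)/p$. Thus $-1/\kappa_i=p$, and every segment in the triangle is shorter than $p$.
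\end{proof}

\begin{prop}
If $\Phi$ is the identity on an interval, then $w=1$.
\end{prop}
\begin{proof}
For a triangle of semiperimeter $p$, all $\kappa_i$ equal $-1/p$. Then $v$ shortens to one letter, and $w=v\bar v=1$. If there are no elliptic sides, the claim follows from Theorem~\ref{thA}.

Now let $n\ge4$, and suppose there is an elliptic side. The chains are periodic, so we may start them at any vertex. The letter of an elliptic side has $0<\sqrt{-\kappa}\,|t|<\pi/2$. Adjacent letters of $w$ have times of opposite signs. So if two adjacent elliptic letters merge, the result either is erased or satisfies the same inequalities. Hence the elliptic letters below have $0<C<1$.

\emph{Even $n$.} By Lemma~\ref{convex} we may assume that $w=EH$, where $E$ consists of one or two elliptic letters and $H$ has none. Replace $E$ and $H$ by their reduced forms. If $E$ is empty, then $H=1$ by Theorem~\ref{thA}.

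Otherwise $E$ is one letter, or two letters with different branch points. By Lemma~\ref{criterion} it is irreducible. But $g_E=g_{H^{-1}}$ on an interval, which contradicts Lemma~\ref{infinity}.

\emph{Odd $n$.} Here $n\ge5$, and we may assume that $w=YH\bar Y\bar H$, where $Y$ consists of one or two non-hyperbolic letters and $H$ consists of hyperbolic letters. Replace $Y$ and $H$ by their reduced forms. If $Y$ has no elliptic letters, Theorem~\ref{thA} gives $w=1$. If $Y$ is one letter and $H$ is empty, then $w=Y\bar Y=1$.

In all other cases $x=YH\bar Y$ is irreducible by Lemma~\ref{twoblocks} in the Appendix. But $g_x=g_{\bar H^{-1}}$ on an interval, which again contradicts Lemma~\ref{infinity}.
\end{proof}

\subsection{Balanced partitions}

\begin{prop}
For an admissible polygon, $w=1$ if and only if the sides have a balanced partition.
\end{prop}
\begin{proof}
Suppose that a balanced partition is given. Number the sides so that the odd block, if there is one, contains the side 1. Among the blocks not containing 1, one of least diameter in $\{1,\dots,n\}$ consists of consecutive sides, because the partition is non-crossing. Its letters in $v$ have equal $\kappa$ and alternating signs, so they cancel. The block is even, so the signs of the remaining letters still alternate.

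Repeating this, we are left with the block containing 1, which shortens to one letter. For even $n$ the time of this letter is zero, and $w=v=1$. For odd $n$ we get $w=v\bar v=1$.

Conversely, let $w=1$. Shorten $v$ to its reduced form $y_1\cdots y_k$, and record which of the original letters are merged together. This gives a non-crossing partition of $\{1,\dots,n\}$ with $\kappa$ constant on each block. Call a block \emph{null} if the sum of its times is zero. The erased blocks are null. The remaining blocks $D_1,\dots,D_k$ correspond to $y_1,\dots,y_k$. Each of them lies entirely to the left of the next one, and no erased block encloses any of their elements.

We will use the following observation. If a subword of $w$ equals $1$ in $G$, then its length is even. Indeed, by~\eqref{signed} it gives $z_i=z_j$ along a chain, where $j-i$ is its length, while $z_i$ has the sign $(-1)^i$.

For even $n$ we have $k=0$, and all blocks are null.

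For odd $n$ the observation gives $k>0$. The equation $\bar v=v^{-1}$ says that $y_j=y_{k+1-j}$ for all $j$. As the word is reduced, $k$ is odd. Join $D_j$ with $D_{k+1-j}$ for each $j<(k+1)/2$. The partition remains non-crossing. Now restart the numbering at the first element of the middle block. Since $n$ is odd, the letters before this element change the signs of their times relative to the other letters. The joined blocks thus become null, and the erased blocks stay null. So all blocks are null except possibly the one containing the side 1.

In both cases, let $D$ be a null block, not containing the side 1 if $n$ is odd. Each gap between consecutive elements of $D$ is a union of null blocks. So is the whole interval from the first to the last element of $D$. The corresponding subwords equal $1$, so they have even lengths. It follows that $D$ has an even number of elements and that their parities alternate. The vanishing of the sum of its times is then the condition $b_{i_1}-b_{i_2}+\dots-b_{i_p}=0$. The partition is balanced.
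\end{proof}

This completes the proof of Theorem~\ref{thC}.

\begin{proof}[Proof of the Corollary]
The pair $(\kappa_i,b_i)$ determines $a_i$ and $c_i$, and conversely. So two sides can form a block exactly when they are twins.

For a quadrilateral, a balanced partition consists of two pairs of adjacent sides or of one block. In the first case the quadrilateral is a kite. In the second case all $\kappa_i$ vanish, because the values of $\kappa$ on opposite sides have opposite signs or are both zero. The quadrilateral is then a parallelogram with $b_i=\sqrt{a_i}$, and $b_1+b_3=b_2+b_4$ makes it a rhombus. Conversely, in a suitably numbered kite $\phi_1=\phi_2$ and $\phi_3=\phi_4$, so every small $u_1$ starts a closed chain.

For a pentagon, the odd block has five, three or one side. The first two possibilities give cases 1 and 2. If the odd block is $\{5\}$, the other sides are partitioned as $\{1,2,3,4\}$, as $\{1,2\},\{3,4\}$, or as $\{1,4\},\{2,3\}$. These give cases 3, 4 and 5. In the last of them the twin conditions read $a_1=a_4$, $a_2=a_3$, $\alpha_2=\alpha_4$, $\alpha_1=\alpha_5$, which means symmetry in an axis through $A_3$.
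\end{proof}

\begin{remark}
For the pentagon of Remark~\ref{example} we have $\phi_1=\phi_2$, $\phi_3=\phi_4$ and $\phi_5(u)=\sqrt{60}-u$. Every $u_1$ with $\sqrt{60}-\sqrt{40}<u_1<\sqrt{40}$ starts a chain in which $u_5=u_3=u_1$, $u_6=\sqrt{60}-u_1$ and $u_{11}=u_1$.
\end{remark}

\section{Appendix}

Here we prove the irreducibility statement used for odd $n$. We keep the notation of that case. Thus $Y$ is one of the reduced words $e$, $ep$, $pe$, $ee'$, where $p=(0,t)$ is parabolic and $e,e'$ are elliptic with branch points $\pm r$ and $\pm r'$, $r,r'>0$. In the last case $e$ and $e'$ are the letters of two sides of $P$, and $r\ne r'$. The word $H$ is reduced and consists of hyperbolic letters.

\begin{lemma}\label{twoblocks}
Unless $Y=e$ and $H$ is empty, the word $YH\bar Y$ is irreducible.
\end{lemma}
\begin{proof}
We append the letters one at a time and apply Lemma~\ref{criterion}.

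\emph{The word $Y$.} It is irreducible, since $r\ne r'$ in the case $Y=ee'$. We claim that $B(Y)$ consists of two real points:
\[
B(e)=B(pe)=\{\pm r\},\qquad B(ep)=\{t\pm r\},\qquad B(ee')=\{\pm r'\}.
\]
Only the last equality needs a proof. By~\eqref{rec}, an additional point $\zeta$ would have the roots $r$ and $-r$ for the letter $e'$. Their sum is zero, so $\zeta=0$. The roots of $e'$ at zero are $\pm\sqrt{a'}$, where $a'$ is the length of the corresponding side. But $a'<r^2$ by Lemma~\ref{convex}.

\emph{The letters of $H$.} By Lemma~\ref{real}, the non-real part of $B$ before each of these letters is empty or consists of the branch points of the preceding hyperbolic letter. Adjacent letters have different $\kappa$, so $YH$ is irreducible. If $H$ is non-empty, the same lemma shows that $B(YH)$ consists of a pair of opposite imaginary numbers and at most one real point.

\emph{The letter $\bar e$.} If $H$ is non-empty, the set $B$ just before $\bar e$ has at most one real point, whether or not $\bar p$ precedes $\bar e$. If $H$ is empty, this set is $\{t\pm r\}$, $\{-t\pm r\}$ or $\{\pm r'\}$ for $Y=ep$, $pe$ or $ee'$ respectively, and $t\ne0$. In every case it misses one of the branch points $\pm r$ of $\bar e$.

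\emph{The letter $\bar e'$, when $Y=ee'$.} We show that $r'\notin B(YH\bar e)$. Since $r'$ is not a branch point of $\bar e$, the two roots of $\bar e$ at $r'$ are distinct. They are both real or complex conjugate, and their sum $2Cr'$ is not zero. On the other hand, any two distinct points of $B(YH)$ that are both real or complex conjugate have sum zero. So one of the roots lies outside $B(YH)$, and $r'$ is free by~\eqref{rec}.

A final parabolic letter does not affect irreducibility.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BV} M. P. Bellon, C.-M. Viallet, Algebraic entropy, Comm. Math. Phys. 204 (1999).
\bibitem{C} S. D. Cohen, The group of translations and positive rational powers is free, Quart. J. Math. Oxford 46 (1995).
\bibitem{EMT} C. J. A. Evelyn, G. B. Money-Coutts, J. A. Tyrrell, \emph{The Seven Circles Theorem and Other New Theorems}, Stacey International, London, 1974.
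\bibitem{IT} D. Ivanov, S. Tabachnikov, The six circles theorem revisited, Amer. Math. Monthly 123 (2016).
\bibitem{I} I. Izmestiev, Classification of flexible Kokotsakis polyhedra with quadrangular base, Int. Math. Res. Not. (2017).
\bibitem{T} S. Tabachnikov, Going in circles: variations on the Money-Coutts theorem, Geom. Dedicata 80 (2000).
\bibitem{Tr} S. Troubetzkoy, Circles and polygons, Math. Scand. 87 (2000).
\bibitem{TP} J. A. Tyrrell, M. T. Powell, A theorem in circle geometry, Bull. London Math. Soc. 3 (1971).
\bibitem{W} S. White, The group generated by $x\mapsto x+1$ and $x\mapsto x^p$ is free, J. Algebra 118 (1988).
\end{thebibliography}

\end{document}
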